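\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathbb{H}^{2}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\rr}{\varrho}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}
\title[Power sums and sharp resonances]{Power sums and sharp resonances of large covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic surfaces, resonances, Selberg zeta function, congruence covers, power sums}

\begin{abstract}
We give a short proof of the theorem of Jakobson, Naud and Soares on sharp resonances of congruence covers of convex co-compact surfaces. It rests on one power sum over the zeros of the Selberg zeta function, and needs no wave trace formula, no Fourier analysis and no representation theory of $SL_2(\mathbb F_p)$. It also replaces their $\log\log$ bound on the imaginary parts by a constant, which answers a question in their paper. Short proofs of their theorems on $L$-functions and on abelian covers are included.
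\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

On a hyperbolic surface of infinite area, the decay and oscillation of waves are governed by resonances. Those with large real part, called \emph{sharp}, decay most slowly. Very few of them can be located explicitly. Jakobson, Naud and Soares \cite{JNS} showed that new ones must appear in certain covers of large degree. The purpose of this paper is to prove their results by simpler means.

Let $\Gamma$ be a finitely generated, non-elementary, torsion-free Fuchsian group such that $X=\Gamma\backslash\hh$ has infinite area. We assume that $\Gamma$ is \emph{convex co-compact}, that is, $X$ has no cusps, everywhere except in Theorem \ref{cusp}. The resonances are the poles of the meromorphic continuation of $(\Delta_X-s(1-s))^{-1}$. They form a set $\mathcal R_X$, always counted with multiplicities. We write $\delta\in(0,1)$ for the dimension of the limit set, which is the same for all finite covers of $X$.

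Let $\mathcal P$ be the set of primitive oriented closed geodesics of $X$, identified with the primitive conjugacy classes of $\Gamma$, and let $l$ denote length. For a unitary representation $\rr$ of $\Gamma$ of finite dimension $d_\rr$, set
$$L_\Gamma(s,\rr):=\prod_{\mathcal C\in\mathcal P}\prod_{k\geq0}\det\left(I-\rr(\mathcal C)e^{-(s+k)l(\mathcal C)}\right).$$
The product converges absolutely, and is non-zero, for $\Re s>\delta$. The trivial representation gives the Selberg zeta function $Z_\Gamma(s)$, which extends to an entire function. As in \cite{JNS}, we take two classical facts for granted; see also \cite{Borthwick}.
\begin{itemize}
\item[(A)] Outside $\{0,-1,-2,\dots\}$, the zeros of $Z_\Gamma$ are the resonances of $X$, with the same multiplicities \cite{PatPerry,BJP}. Since $\Delta_X$ is self-adjoint, the non-real ones satisfy $\Re s\leq\frac12$.
\item[(B)] The point $s=\delta$ is a simple zero of $Z_\Gamma$ \cite{Patterson1,Patterson2,PatPerry}.
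\end{itemize}

The first statement contains \cite[Theorem 1.1]{JNS}. The bound given there has an extra factor $\log(1+d_\rr)$, which was removed by Pohl and Soares \cite{PohlSoares}. We prove the statement in full in \S2.

\begin{thm}\label{Lfunctions}
There is a constant $C$, depending only on $\Gamma$, such that the following hold.
\begin{enumerate}
\item Each $L_\Gamma(s,\rr)$ extends to an entire function.
\item For all $s\in\C$, we have $\log|L_\Gamma(s,\rr)|\leq Cd_\rr(1+|s|^2)$.
\item If $\wG$ has finite index in $\Gamma$, then $Z_{\wG}$ is the $L$-function of the permutation representation of $\Gamma$ on $\Gamma/\wG$. If moreover $\wG$ is normal, then $Z_{\wG}(s)=\prod_\rr L_\Gamma(s,\rr)^{d_\rr}$, where $\rr$ runs over the irreducible representations of $\Gamma/\wG$.
\end{enumerate}
\end{thm}

\subsection{Congruence subgroups}
Let $\Gamma$ be a finitely generated free subgroup of $SL_2(\Z)$ with no parabolic elements. It embeds in $PSL_2(\R)$ as a convex co-compact group. For an integer $q\geq1$, put
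$$\Gamma(q):=\{\gamma\in\Gamma:\gamma\equiv I \bmod q\},\qquad X_q:=\Gamma(q)\backslash\hh.$$
Our main subject is the following result, \cite[Theorem 1.4]{JNS}.

\begin{thm}\label{main}
Suppose that $\delta>\frac34$, and let $\epsilon,\beta>0$. For every large prime $p$, the surface $X_p$ has at least $\frac{p-1}{2}$ resonances with
$$\delta-\tfrac34-\epsilon\leq\Re s\leq\delta,\qquad|\Im s|\leq(\log\log p)^{1+\beta}.$$
\end{thm}

The proof gives more with no additional work.

\begin{thm}\label{strong}
Suppose that $\delta>\frac12$, and let $0<\epsilon<\frac14$. For every large integer $q$, the surface $X_q$ has at least $\frac13\,q^{(1-\epsilon)(4\delta-2)}$ non-real resonances with
$$\delta-\tfrac34-\epsilon\leq\Re s\leq\tfrac12,\qquad|\Im s|\leq4/\epsilon.$$
\end{thm}

Let us compare this with earlier work.
\begin{itemize}
\item The proof in \cite{JNS} constructs a compactly supported test function with nearly exponential Fourier decay, bounds $L'/L$ in a zero-free rectangle, and shifts contours. It then estimates a mean square over the characters of $SL_2(\mathbb F_p)$. This requires the conjugacy classes of that group, the degrees of its representations, surjectivity of reduction mod $p$, and the prime geodesic theorem. None of these steps is used here.
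\item The closest work is that of Soares \cite{Soares}. He removed the character theory and obtained the exponent $4\delta-2$, still at height $(\log\log q)^{1+\beta}$. We borrow his strategy: $X_q$ has no short closed geodesics, so the positive contribution of $\delta$ to a sum over resonances must be cancelled by resonances with $\Re s\leq\frac12$. He carries it out with the wave trace formula of Guillop\'e and Zworski \cite{GZ}, the test function of \cite{JNS} with its tail estimates, and the counting bound of \cite{PohlSoares}. We dispense with the first two and prove what we need of the third.
\item It is asked in \cite{JNS} whether the height can be made independent of $p$, and it is noted there that compact support of the test function is an obstacle. Theorem \ref{strong} gives a positive answer, which to our knowledge is new.
\end{itemize}

Here is the idea of the proof. Differentiating $\log Z_{\Gamma(q)}$ exactly $k$ times at a fixed large real point $a$ expresses the power sum $\sum_\zeta(a-\zeta)^{-k}$ over the zeros as a sum over closed geodesics. This device is familiar from Tur\'an's work on the Riemann zeta function \cite{Turan}, although we need none of his inequalities. A geodesic of length $l$ receives the weight $l^ke^{-al}$, which peaks at $l=k/a$. We place the peak slightly below the shortest length, so that the power sum is negligible. Distant zeros are negligible too, simply because $k$ is large. Hence many zeros near $a$ are needed to cancel the term $(a-\delta)^{-k}$. The details are in \S3 and \S4.

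\subsection{Abelian covers}
The group $\Gamma$ is free, of rank $m$ say. Fix a surjective homomorphism $P=(P_1,\dots,P_m):\Gamma\to\Z^m$. Given groups
$$\G_j=\Z/N_1^{(j)}\Z\times\dots\times\Z/N_m^{(j)}\Z,\qquad|\G_j|\to\infty,$$
let $\Gamma_j$ be the kernel of $\Gamma\to\Z^m\to\G_j$, and put $Y_j:=\Gamma_j\backslash\hh$. The two remaining results of \cite{JNS}, Theorems 1.2 and 1.3 there, are as follows.

\begin{thm}\label{cusp}
Suppose that $X$ has a cusp, and let $\epsilon>0$. For all large $j$, the surface $Y_j$ has a resonance in $(\delta-\epsilon,\delta)$.
\end{thm}

\begin{thm}\label{abelian}
Suppose that $\Gamma$ is convex co-compact. After passing to a subsequence, there is an open disc $\mathcal U$ centred at $\delta$ such that $\mathcal R_{Y_j}\cap\mathcal U\subset\R$ for all $j$, and
$$\lim_{j\to\infty}\frac1{|\G_j|}\sum_{s\in\mathcal R_{Y_j}\cap\,\mathcal U}\varphi(s)=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c(\mathcal U).$$
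Here $\mu$ is a finite, positive, absolutely continuous measure on $\R$, whose support is an interval $[b,\delta]$ with $b<\delta$.
\end{thm}

Both are proved in \S5, which is not needed for Theorems \ref{main} and \ref{strong}.
\begin{itemize}
\item For Theorem \ref{abelian}, we obtain $\mu$ as a push-forward as in \cite{JNS}, and the zeros are real for the reason given in \cite{Naud}. The Perron--Frobenius and convexity argument of those papers is replaced by the inequality $\cos\leq1$, together with the classical deduction of $L(1,\chi)\neq0$ from the pole of a Dedekind zeta function.
\item For Theorem \ref{cusp}, one Rayleigh quotient replaces expander graphs and Fell's continuity theorem. This argument is standard for compact surfaces, where the result goes back to Randol \cite{Randol}.
\end{itemize}

\section{Transfer operators and growth of $L$-functions}

In this section we prove Theorem \ref{Lfunctions}. The determinant representation is the usual one \cite{Ruelle,GLZ,JN,JNS}. We bound the determinant by Hadamard's inequality, as Fredholm did, which avoids singular values and topological pressure. For trace class determinants we refer to \cite[Chapter 3]{Simon}.

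Expanding the logarithm of the product gives, for $\Re s>\delta$,
\begin{equation}\label{logL}
-\log L_\Gamma(s,\rr)=\sum_{[\gamma]}\tr\rr(\gamma)\,w(\gamma)e^{-sl(\gamma)},\qquad w(\gamma):=\frac1{j(\gamma)(1-e^{-l(\gamma)})}>0.
\end{equation}
The sum runs over the non-trivial conjugacy classes of $\Gamma$, and $\gamma$ is the $j(\gamma)$-th power of a primitive element.

\subsection{The operator and the size of its determinant}
After a conjugation, $\Gamma$ is a Schottky group \cite{Button}. This means that there are a set $S$, consisting of $m$ free generators and their inverses, and open discs $D_g$ $(g\in S)$, centred on $\R$ and with disjoint closures, such that $g$ maps the exterior of $D_{g^{-1}}$ onto $D_g$. For $g\neq h^{-1}$ we then have $g(\overline{D_h})\subset D_g$. We define $g'(z)^s$ near $\overline{D_h}$ using the logarithm of $g'$ that is real on $\R$.

Let $V$ be the space of $\rr$. Let $\mathcal H$ be the direct sum of the $V$-valued Hardy spaces of the discs $D_g=D(c_g,r_g)$. It has an orthonormal basis consisting of the functions equal to $((z-c_g)/r_g)^kv$ on one disc $D_g$ and to $0$ on the others, with $v$ in an orthonormal basis of $V$. There are $2md_\rr$ basis vectors of each degree $k\geq0$. Define
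$$\lt_sF(z):=\sum_{g\neq h^{-1}}g'(z)^s\rr(g)^{-1}F(gz),\qquad z\in D_h.$$
Since $g(\overline{D_h})$ is a compact subset of $D_g$, a basis vector $F$ of degree $k$ satisfies
$$\|\lt_sF\|\leq Ce^{C|s|}\kappa^k,$$
where $C$ and $\kappa<1$ depend only on $\Gamma$. These norms are summable, so $\lt_s$ is a holomorphic family of trace class operators and $\det(I-\lt_s)$ is entire.

By Hadamard's inequality, the determinant of a matrix is bounded by the product of the norms of its columns. Applying this to finite sections of $I-\lt_s$ and passing to the limit, we get
\begin{equation}\label{growth}
\log|\det(I-\lt_s)|\leq2md_\rr\sum_{k\geq0}\log\left(1+Ce^{C|s|}\kappa^k\right)\leq C'd_\rr(1+|s|^2).
\end{equation}
Indeed, the first $O(1+|s|)$ terms are each $O(1+|s|)$, and the others add up to $O(1)$.

\subsection{Proof of Theorem \ref{Lfunctions}}
Suppose that $\phi$ and $\psi$ are holomorphic near the closed unit disc, and that $\phi$ maps it into its interior. By Rouch\'e's theorem, $z-\phi(z)$ has a single zero $x$ in the disc. Summing diagonal entries in the basis $(z^k)$, we see that $F\mapsto\psi\cdot(F\circ\phi)$ has trace
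$$\sum_{k\geq0}\frac1{2\pi i}\oint\frac{\psi(z)\phi(z)^k}{z^{k+1}}\,dz=\frac1{2\pi i}\oint\frac{\psi(z)\,dz}{z-\phi(z)}=\frac{\psi(x)}{1-\phi'(x)}.$$

For $z\in D_h$, the value $\lt_s^NF(z)$ is the sum of $\gamma'(z)^s\rr(\gamma)^{-1}F(\gamma z)$ over the reduced words $\gamma=g_1\cdots g_N$ with $g_N\neq h^{-1}$. Such a word maps $D_h$ into $D_{g_1}$, so it contributes to the trace only if $h=g_1$. In that case it is cyclically reduced, and $\gamma'(x)=e^{-l(\gamma)}$ at its fixed point $x\in D_h\cap\R$. Hence
$$\operatorname{Tr}\lt_s^N=\sum_\gamma\tr\rr(\gamma^{-1})\frac{e^{-sl(\gamma)}}{1-e^{-l(\gamma)}},$$
summed over the cyclically reduced words of length $N$. The conjugacy class of such a word contains exactly $N/j(\gamma)$ of them. Replacing $\gamma$ by $\gamma^{-1}$, we find that for $\Re s>\delta$ the series $\sum_N\frac1N\operatorname{Tr}\lt_s^N$ converges absolutely to the sum in \eqref{logL}. Therefore the identity
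$$\det(I-u\lt_s)=\exp\Big(-\sum_{N\geq1}\frac{u^N}{N}\operatorname{Tr}\lt_s^N\Big),$$
valid for small $u$, persists up to $u=1$. Thus $L_\Gamma(s,\rr)=\det(I-\lt_s)$, and claims (1) and (2) follow from \eqref{growth}.

Now let $\rr$ be the permutation representation on $\Gamma/\wG$. The primitive closed geodesics of $\wG\backslash\hh$ above $\mathcal C\in\mathcal P$ correspond to the cycles of the permutation $\rr(\mathcal C)$. A cycle of size $c$ gives a geodesic of length $c\,l(\mathcal C)$. Since $\det(I-x\rr(\mathcal C))=\prod_{\text{cycles}}(1-x^c)$, we get $L_\Gamma(s,\rr)=Z_{\wG}(s)$. If $\wG$ is normal, then $\rr$ is the regular representation of $\Gamma/\wG$, and decomposing it gives the product in (3). \qed

\section{Power sums over the zeros}

Let $\wG$ be a subgroup of finite index $n$ in $\Gamma$, and let $\wX=\wG\backslash\hh$. The aim of this section is the following inequality, which involves no arithmetic.

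\begin{propo}\label{key}
Suppose that $\delta>\frac12$, $|\sigma|\leq\frac12$ and $0<\epsilon<\frac14$. Let $\mathcal N$ be the number of non-real resonances of $\wX$ with $\sigma\leq\Re s\leq\frac12$ and $|\Im s|\leq4/\epsilon$. If every closed geodesic of $\wX$ has length at least $T\geq1$, then
$$\mathcal N\,e^{-(1-\epsilon)(\delta-\frac12)T}\geq1-C_\epsilon\,n\left(e^{-(1-\epsilon)(\delta-\sigma)T}+Te^{-T}\right),$$
where $C_\epsilon$ depends only on $\Gamma$ and $\epsilon$.
\end{propo}

\subsection{An exact formula}
Below, $\zeta$ runs over the zeros of $Z_{\wG}$ with multiplicity, $[\gamma]$ runs over the non-trivial conjugacy classes of $\wG$, and $w$ is the weight in \eqref{logL} for the group $\wG$. Constants $C$ depend only on $\Gamma$. A permutation matrix of size $n$ has trace at most $n$, so \eqref{logL} and Theorem \ref{Lfunctions}(3) give
\begin{equation}\label{attwo}
\sum_{[\gamma]}w(\gamma)e^{-2l(\gamma)}=-\log Z_{\wG}(2)\leq-n\log Z_\Gamma(2)\leq Cn.
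\end{equation}

\begin{lem}\label{power}
For all real $a\geq2$ we have $\sum_\zeta|a-\zeta|^{-3}\leq Cn$, and for all integers $k\geq3$,
\begin{equation}\label{identity}
\sum_\zeta\frac1{(a-\zeta)^k}=\frac1{(k-1)!}\sum_{[\gamma]}w(\gamma)\,l(\gamma)^ke^{-al(\gamma)}.
\end{equation}
\end{lem}

\begin{proof}
Theorem \ref{Lfunctions} gives $\log|Z_{\wG}(s)|\leq Cn(1+|s|^2)$. By \eqref{attwo} and Jensen's formula, at most $CnR^2$ zeros satisfy $|2-\zeta|\leq R$, for each $R\geq1$. Since $\Re\zeta\leq1$, we have $|a-\zeta|\geq|2-\zeta|\geq1$. The first claim follows by summing over dyadic values of $R$.

As $Z_{\wG}$ has order at most $2$, the exponential factors in its Hadamard factorization involve only polynomials of degree at most $2$. These disappear when the logarithm is differentiated $k\geq3$ times, and so
$$(\log Z_{\wG})^{(k)}(a)=(-1)^{k-1}(k-1)!\sum_\zeta(a-\zeta)^{-k}.$$
Computing the same derivative from \eqref{logL} gives \eqref{identity}.
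\end{proof}

\subsection{Proof of Proposition \ref{key}}
We choose
$$r=8/\epsilon^2,\qquad a=\sigma+r,\qquad t=(1-\epsilon)r,\qquad k=\lceil tT\rceil,$$
so that $a\geq2$ and $k\geq3$. For $\sigma\leq x\leq\delta$ we have $0<a-x\leq r$, hence
\begin{equation}\label{ratio}
\left(\frac{a-\delta}{a-x}\right)^k\leq\left(1-\frac{\delta-x}{r}\right)^k\leq e^{-(1-\epsilon)(\delta-x)T}.
\end{equation}
We will bound from both sides the sum
$$\Sigma:=\sum_\zeta\left(\frac{a-\delta}{a-\zeta}\right)^k,$$
which is real by \eqref{identity}. For the lower bound, we split the zeros into three groups.
\begin{itemize}
\item Each real zero gives a positive term. By (B), one of them is $\zeta=\delta$, whose term is $1$.
\item A non-real zero with $|a-\zeta|<r$ is, by (A), a resonance with $\sigma<\Re\zeta\leq\frac12$. Then $a-\Re\zeta\geq r-1$, so $|\Im\zeta|^2<2r=16/\epsilon^2$. There are thus at most $\mathcal N$ such zeros. By \eqref{ratio} with $x=\frac12$, each gives a term of modulus at most $e^{-(1-\epsilon)(\delta-\frac12)T}$.
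\item The remaining zeros satisfy $|a-\zeta|^{-k}\leq r^{3-k}|a-\zeta|^{-3}$. By Lemma \ref{power} and \eqref{ratio} with $x=\sigma$, the moduli of their terms add up to at most $Cnr^3e^{-(1-\epsilon)(\delta-\sigma)T}$.
\end{itemize}
Altogether,
\begin{equation}\label{lower}
\Sigma\geq1-\mathcal N\,e^{-(1-\epsilon)(\delta-\frac12)T}-Cnr^3e^{-(1-\epsilon)(\delta-\sigma)T}.
\end{equation}

For the upper bound, insert $l^k\leq k!\,t^{-k}e^{tl}$ in \eqref{identity}. We have $a-\delta\leq r$ and $a-t-2\geq\epsilon r-3>0$. Since all lengths are at least $T$, estimate \eqref{attwo} gives
$$\Sigma\leq k(1-\epsilon)^{-k}\sum_{[\gamma]}w(\gamma)e^{-(a-t)l(\gamma)}\leq Cnk(1-\epsilon)^{-k}e^{-(\epsilon r-3)T}.$$
Now $k\leq tT+1$ and $-(1-\epsilon)\log(1-\epsilon)\leq\epsilon-\epsilon^2/2$, so
$$(1-\epsilon)^{-k}\leq2e^{(\epsilon-\epsilon^2/2)rT}=2e^{(\epsilon r-4)T}.$$
Hence $\Sigma\leq2Cnke^{-T}$, where $k\leq(r+1)T$. Together with \eqref{lower}, this proves the proposition. \qed

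\section{Congruence subgroups and resonances at bounded height}

It remains to bound the degree of $X_q$ and the lengths of its closed geodesics. The trace congruence used below is well known \cite{SarnakXue}.

\begin{proof}[Proof of Theorem \ref{strong}]
The index $n$ of $\Gamma(q)$ in $\Gamma$ is at most $|SL_2(\Z/q\Z)|\leq q^3$. Let $\gamma=I+qM$ be a non-trivial element of $\Gamma(q)$. The equation $\det\gamma=1$ gives
$$\tr\gamma=2-q^2\det M.$$
As $\gamma$ is hyperbolic, $\det M$ is a non-zero integer. Thus $2\cosh(l(\gamma)/2)=|\tr\gamma|\geq q^2-2$, and $e^{l(\gamma)/2}\geq q^2-3\geq q^2/2$ for $q\geq3$.

We may therefore apply Proposition \ref{key} with $T=\log(q^4/4)$ and $\sigma=\delta-\frac34-\epsilon\in(-\frac12,\frac12)$. Since $3-(1-\epsilon)(3+4\epsilon)=-\epsilon(1-4\epsilon)$, the error term is
$$O\left(q^{-\epsilon(1-4\epsilon)}+q^{-1}\log q\right)=o(1).$$
For large $q$ we conclude that
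\[\mathcal N\geq\tfrac23\,(q^4/4)^{(1-\epsilon)(\delta-\frac12)}\geq\tfrac13\,q^{(1-\epsilon)(4\delta-2)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $4\delta-2>1$. Decreasing $\epsilon$ only strengthens the claim, so we may assume that $\epsilon<\frac14$ and $(1-\epsilon)(4\delta-2)>1$. For large $p$, Theorem \ref{strong} then supplies more than $p$ resonances, and $4/\epsilon\leq(\log\log p)^{1+\beta}$.
\end{proof}

\section{Abelian covers and resonances near $\delta$}

\subsection{Proof of Theorem \ref{abelian}}
For $\theta\in\T^m=\R^m/\Z^m$, let $\chi_\theta(\gamma)=e^{2\pi i\theta\cdot P(\gamma)}$ and $L(s,\theta)=L_\Gamma(s,\chi_\theta)$. The operator of \S2 depends analytically on $(s,\theta)$, and hence so does $L$. Pairing $\gamma$ with $\gamma^{-1}$ in \eqref{logL} gives
$$-\log L(s,\theta)=\sum_{[\gamma]}\cos(2\pi\theta\cdot P(\gamma))\,w(\gamma)e^{-sl(\gamma)}.$$
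Therefore $L(\overline s,\theta)=\overline{L(s,\theta)}$, and $L(s,\theta)\geq Z_\Gamma(s)>0$ for real $s>\delta$. By (B), each $L(\cdot,\theta)$ vanishes to order at most one at $\delta$.

It follows that there is a disc $\mathcal U\subset\{\Re s>0\}$, centred at $\delta$, in which every $L(\cdot,\theta)$ has at most one zero counted with multiplicity. Otherwise, compactness of $\T^m$ and Hurwitz's theorem would produce a multiple zero at $\delta$. When this zero exists, we call it $\lambda(\theta)$. It is real by conjugation symmetry, and it is at most $\delta$. By the implicit function theorem, its domain $W\subset\T^m$ is open and $\lambda$ is real analytic.

Theorem \ref{Lfunctions}(3) gives
$$Z_{\Gamma_j}(s)=\prod_{\theta\in H_j}L(s,\theta),\qquad H_j:=\{\theta\in\T^m:N_i^{(j)}\theta_i=0\text{ for all }i\}.$$
By (A), the resonances of $Y_j$ in $\mathcal U$ are the real numbers $\lambda(\theta)$ with $\theta\in H_j\cap W$.

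Pass to a subsequence and reorder the coordinates, so that $N_i^{(j)}\to\infty$ for $i\leq d$ and $N_i^{(j)}=N_i$ is constant for $i>d$. Here $d\geq1$. Let $\nu$ be the Haar probability measure of
$$H:=\{\theta\in\T^m:N_i\theta_i=0\text{ for }i>d\},$$
a finite union of $d$-dimensional tori. For $\varphi\in C_c(\mathcal U)$, the zero set of $L$ in $\operatorname{supp}\varphi\times\T^m$ is compact. So $\varphi\circ\lambda$ has compact support in $W$ and extends by zero to a continuous function on $\T^m$. Its averages over $H_j$ are Riemann sums, which converge to its integral against $\nu$. This proves the limit formula, with $\mu$ the push-forward of $\nu|_W$ by $\lambda$.

We now describe $\mu$. If $\theta\neq0$ has finite order, then $L(\delta,\theta)\neq0$. Indeed, by Theorem \ref{Lfunctions}, $Z_\Gamma(s)L(s,\theta)$ divides the zeta function of $\ker\chi_\theta$, whose zero at $\delta$ is simple by (B). Choose one such $\theta$ in each component of $H$, and shrink $\mathcal U$ so that none of them lies in $W$.

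Then $\lambda$ is not constant on any non-empty open subset of $H\cap W$. For if it were equal to $s_0$ there, the analytic function $L(s_0,\cdot)$ would vanish on a whole component of $H$, which would then lie in $W$. By analyticity, the critical points of $\lambda|_{H\cap W}$ form a $\nu$-null set. Near any other point, $\lambda$ can be taken as a local coordinate. Preimages of Lebesgue null sets are therefore $\nu$-null, and $\mu$ is absolutely continuous.

Finally, $\lambda$ maps the component of $0$ in $H\cap W$ onto a non-trivial interval with right endpoint $\lambda(0)=\delta$. This interval lies in the support of $\mu$. After shrinking $\mathcal U$ once more, the support is exactly $[b,\delta]$, where $\delta-b$ is the radius of $\mathcal U$. \qed

\subsection{Proof of Theorem \ref{cusp}}
We use the same spectral facts as \cite{JNS}; see \cite{Borthwick,LP,Patterson1}. The presence of a cusp implies $\delta>\frac12$. On $X$ and on each $Y_j$, the spectrum below $\frac14$ consists of finitely many eigenvalues. The lowest is $\lambda_0=\delta(1-\delta)$, which is simple and has a positive eigenfunction.

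Let $\eta>0$ satisfy $\lambda_0+\eta<\frac14$. Choose a real $u\in C_c^\infty(X)$ with $\int_Xu^2=1$ and $\int_X|du|^2<\lambda_0+\eta$. By de Rham's theorem there are smooth real functions $f_1,\dots,f_m$ on $\hh$ with $f_h(\gamma z)=f_h(z)+P_h(\gamma)$ for all $\gamma\in\Gamma$. For each $j$, choose $h$ so that $N=N_h^{(j)}$ is largest. Then $N\to\infty$ with $j$.

The function $v=u\,e^{2\pi if_h/N}$ descends to $Y_j$. For $N\geq2$ it transforms by a non-trivial character of $\G_j$, so it is orthogonal to the $\G_j$-invariant lowest eigenfunction. Its Rayleigh quotient is
$$\int_X|du|^2+\frac{4\pi^2}{N^2}\int_Xu^2|df_h|^2,$$
which is less than $\lambda_0+\eta$ for large $j$. By the min-max principle, $Y_j$ has an eigenvalue $s(1-s)\in(\lambda_0,\lambda_0+\eta)$ with $\frac12<s<\delta$. This $s$ is a resonance, and $s>\delta-\epsilon$ if $\eta$ is small enough. \qed

\end{document}
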